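\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\bfP}{\mathbf P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\grM}{\mathfrak M}
\newcommand{\grR}{\mathfrak R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\dieu}{Dieudonn\'e }

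\begin{document}

\title[Abelian varieties with real Weil numbers]
{On counting abelian varieties with real Weil numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd power of a prime $p$, and let $A_\pi$ be a simple abelian surface over $\F_q$ with Weil number $\pi=\sqrt q$. Xue and Yu computed the size of its isogeny class, which is a linear polynomial in $q$. We treat the isogeny class of $A_\pi^n$ for every $n$ and every $p$. First we give an asymptotic formula for its size, with an explicit main term of degree $n(2n-1)$ in $q$ and an explicit error bound. Then we show that the size is a polynomial in $q$ if and only if $n=1$, and that this remains so if periodic coefficients and real exponents are allowed. The reason is a congruence modulo $q^2$ which relates the size to the point counts of certain plane curves of degree $p^2+p+1$.
\end{abstract}

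\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^a$, where the exponent $a$ is always \emph{odd}. Up to conjugacy, $\pi=\sqrt q$ is the only real Weil $q$-number. It corresponds to a simple supersingular abelian surface $A_\pi$ over $\F_q$, and an abelian variety over $\F_q$ has only real Frobenius eigenvalues exactly when it is isogenous to a power of $A_\pi$. We write $\calA_{\pi,n}$ for the set of $\F_q$-isomorphism classes in the isogeny class of $A_\pi^n$.

The sizes of the isogeny classes of elliptic curves over finite fields are known from the work of Deuring and of Waterhouse \cite{Wa}. In dimension two, Xue, Yang and Yu \cite{XYY} found the number $s_1$ of superspecial members of $\calA_{\pi,1}$. Xue and Yu \cite[Theorem 4.4]{XY} then counted the whole isogeny class. Their formula has the shape
\begin{equation}\label{eq:XY}
 |\calA_{\pi,1}|=\mu_1(q-p)+s_1,
\end{equation}
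where $\mu_1$ and $s_1$ are explicit and depend only on $p$. Polarized superspecial surfaces in this class are counted in \cite{XY2}. In higher dimension there is the categorical description of Centeleghe and Stix \cite{CS}, and there are the algorithms of Bergstr\"om, Karemaker and Marseglia \cite{BKM} for commutative endomorphism algebras. We know of no formula in the literature, exact or asymptotic, for $|\calA_{\pi,n}|$ with $n\ge2$ and $q>p$.

Our first main result, Theorem~\ref{thm:asym}, extends \eqref{eq:XY} to all $n\ge 2$ in the form
\begin{equation}\label{eq:intro}
 |\calA_{\pi,n}|=\mu_n\, q^{(n-1)(2n-1)}\prod_{j=1}^{2n-1}(q-p^j)+O\bigl(q^{n(2n-1)-1}\bigr).
\end{equation}
The constant $\mu_n$ is given in terms of the class number and the fundamental unit of $\Q(\sqrt p)$, and the error bound is explicit in $p$ and $n$.

One would like to complete \eqref{eq:intro} to an exact polynomial formula such as \eqref{eq:XY}, perhaps with a case distinction according to the residue class of $a$. Our second main result, Theorem~\ref{thm:main}, shows that this is impossible for every prime $p$ and every $n\ge2$. It rests on a congruence (Proposition~\ref{prop:cong}) in which the plane curves
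\[ C_X:\ \det\bigl(v,\,Xv^{(p)},\,v^{(p^2)}\bigr)=0,\qquad 0\ne X\in\Mat_3(\F_p), \]
appear in every dimension $2n\ge4$. Here $v^{(p)}$ is the coordinatewise $p$-th power. We show that their contribution cannot be accounted for by supersingular Frobenius eigenvalues. When $p=n=2$ the coefficient of these curves vanishes, and we go one step further, modulo $q^3$.

As in \cite{XY}, we sort abelian varieties by their minimal isogenies to superspecial ones, a notion due to Li and Oort \cite{LO}. Over $\overline\F_p$, the locus of $\mathbf a$-number one is described in \cite{LO,V1}, and generic automorphism groups of unpolarized $p$-divisible groups are determined in \cite{V2,PSV}. Section~\ref{sec:main} proves the quantitative counterparts over $\F_q$ that we need. Jumps of automorphism groups in dimension three, which are the source of the curves $C_X$, were studied in the polarized setting by Karemaker, Yobuko and Yu \cite{KYY}. We do not treat even exponents $a$.

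\section{Isomorphism classes in the isogeny class of $A_\pi^n$}\label{sec:isom}

In this section we express $|\calA_{\pi,n}|$ as the number of orbits of one $p$-adic group on a finite set of lattices.

\subsection{}
Put $k=\F_q$, $W=W(k)$, $\Pi=\sqrt p$ and $O=\Z_p[\Pi]$. For $g\ge1$ let $L=W[\Pi]^g$. The Frobenius automorphism $\sigma$ of $W$ acts coordinatewise on $L$, fixing $\Pi$, and on $k^g=L/\Pi L$. We write $[v]\in L$ for the coordinatewise Teichm\"uller lift of $v\in k^g$.

A subspace of $k^g$ is \emph{rational} if it is $\sigma$-stable. As $a$ is odd, this is the same as being $\sigma^2$-stable. A subspace or a vector is \emph{nondegenerate} if it lies in no proper rational subspace. There are $\prod_{j=1}^{g-1}(q-p^j)$ nondegenerate lines. The \emph{rank} of a vector $v$ is the dimension $r$ of the smallest rational subspace containing it. Any $r$ consecutive terms of the sequence $(\sigma^iv)_i$, or of $(\sigma^{2i}v)_i$, are linearly independent. Applying this in the quotient by a rational line, we see that
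\begin{equation}\label{eq:rank3}
 k\sigma v+k\sigma^{-1}v\ \text{ contains no rational line if $v$ has rank at least $3$.}
\end{equation}

Put $\sF=\Pi\sigma$ and $\sV=\Pi\sigma^{-1}$. A \emph{\dieu lattice} is a $W$-lattice $M\subset L[1/p]$ stable under $\sF$ and $\sV$. It need not be stable under $\Pi$. If $M\subset L$, let $M_j\subset k^g$ be the image of $\Pi^{-j}(M\cap\Pi^jL)$, and put $Q_j=k^g/M_j$. Then
\begin{equation}\label{eq:graded}
 \sigma M_j+\sigma^{-1}M_j\subset M_{j+1}.
\end{equation}
Choose complements $Q_j'$ of $M_j$ in $k^g$. By successive reduction, every element of $L$ is congruent modulo $M\cap\Pi L$ to a unique element of the form
\begin{equation}\label{eq:normal}
 [v_0]+\sum_{j\ge1}\Pi^j[v_j],\qquad v_0\in k^g,\quad v_j\in Q_j'\ \ (j\geq 1).
\end{equation}
Let $\grM_g$ be the set of \dieu lattices $M\subset L$ for which $M_0$ is nondegenerate. The group $\GL_g(O)$ acts on it.

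\begin{lemma}\label{lem:local}
{\rm (1)} For $M\in\grM_g$, the numbers $\dim M_j$ increase strictly until they reach $g$. In particular $\Pi^{g-1}L\subset M$.

{\rm (2)} The isomorphism classes of \dieu lattices in $L[1/p]$ correspond to the $\GL_g(O)$-orbits in $\grM_g$. For $M\in\grM_g$, the group $\Aut(M)$ is the stabilizer of $M$ in $\GL_g(O)$.
\end{lemma}
\begin{proof}
(1) Each $M_j$ contains $\sigma^jM_0$ and so is nondegenerate. If $M_j\ne k^g$, then $\sigma M_j\neq\sigma^{-1}M_j$, and we apply \eqref{eq:graded}.

(2) An endomorphism of the isocrystal $L[1/p]$ commutes with $\sF^a=p^{(a-1)/2}\Pi$, hence with $\Pi$ and $\sigma$. So the automorphism group of the isocrystal is $\GL_g(O[1/p])$. For any \dieu lattice $M$, the lattice $\widetilde M=\sum_i\sigma^iM$ is stable under $\sigma$ and $\Pi$. By Galois descent it lies in the $\GL_g(O[1/p])$-orbit of $L$. Finally, $\widetilde M=L$ if and only if $M\in\grM_g$, by Nakayama's lemma.
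\end{proof}

\subsection{}
Let $F=\Q(\sqrt p)$, with ring of integers $O_F$ and class number $h(\sqrt p)$. Let $\epsilon>1$ generate the group of totally positive units of $O_F$, and let $\calE$ be the closure of $\epsilon^\Z$ in $O^\times$. Since $\epsilon$ has norm one, its residue $\bar\epsilon\in\F_p^\times$ is $\pm1$. For $n\ge2$ and $g=2n$ we define
\[ \Gamma=\{\gamma\in\GL_g(O)\mid\det\gamma\in\calE\} \]
and
\begin{equation}\label{eq:sn}
 s_n=\begin{cases}
 1&\text{if }p=2,\\
 2h(\sqrt p)&\text{if }p\equiv3\pmod4,\\
 2n\,h(\sqrt p)+h(\Z[\sqrt p])&\text{if }p\equiv1\pmod4.
 \end{cases}
\end{equation}

\begin{prop}\label{prop:orbits}
For $n\ge2$ we have $|\calA_{\pi,n}|=s_n\,|\Gamma\backslash\grM_{2n}|$.
\end{prop}
\begin{proof}
On the isocrystal of $A_\pi^n$, the operator $\Pi=p^{-(a-1)/2}\sF^a$ has square $p$, and $(\Pi^{-1}\sF)^a=1$. By Hilbert's Theorem 90 this isocrystal is $L[1/p]$ with $g=2n$. The endomorphism algebra of $A_\pi^n$ is $\Mat_n(D)$, where $D$ is the quaternion $F$-algebra ramified only at the two real places. Let $G$ be its multiplicative group.

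By Tate's theorem, $\calA_{\pi,n}$ is a disjoint union of sets $G(\Q)\backslash G(\A_f)/U$. There is one for each isomorphism class of systems $(M,(T_l)_{l\ne p})$ of a \dieu lattice and Tate modules, and $U$ is the automorphism group of the system; see \cite[Theorem 2.1]{XY} and \cite[Section 2]{BKM}. As $n\ge2$, the norm one subgroup of $G$ is not compact at infinity. By strong approximation \cite[Theorem 7.12]{PR} and the norm theorem \cite[Theorem 33.15]{Re}, the reduced norm identifies the double coset space with $\A_{F,f}^\times/F_+^\times\Nr(U)$. The subscript $+$ denotes total positivity.

Each $T_l$ is a lattice in $F_l^{2n}$ over $\Z[\sqrt p]\otimes\Z_l$. This order is maximal unless $l=2$ and $p\equiv1\pmod4$. In that case it is a Bass order $R_2$, and the lattices are $R_2^{j}\oplus O_{F,2}^{2n-j}$ for $0\le j\le2n$ (see \cite[Section 37]{CR}; this argument is used in \cite{Yu} for $\sqrt{-p}$). Thus, away from $p$, the group $\Nr(U)$ consists of the local units of an order $\grR$, where $\grR=\Z[\sqrt p]$ if $j=2n$, and $\grR=O_F$ in all other cases. The double coset space therefore has
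\[ h^+(\grR)\cdot[O^\times:\grR_+^\times\det\Aut(M)] \]
elements, where $h^+$ is the narrow class number.

The group $\grR_+^\times$ is generated by $\epsilon$ or by $\epsilon^3$, and the latter occurs only for $p\equiv1\pmod 4$. Since $\epsilon^2\in 1+\Pi O$, it is dense in $\calE$ in both cases. By Lemma~\ref{lem:local}, the index above is then the number of $\Gamma$-orbits in the $\GL_g(O)$-orbit of $M$. It remains to add up $h^+(\grR)$ over the classes of Tate modules. The sum is $s_n$, because $\grR$ has a unit of norm $-1$ if and only if $p\not\equiv3\pmod4$.
\end{proof}

The orbit $\{L\}$ accounts for the superspecial members, so there are $s_n$ of them.

\section{The main term}\label{sec:main}

In this section $g=2n\ge4$ and $d=g(g-1)/2$. We call a \dieu lattice \emph{cyclic} if it is generated by one element over $W[\sF,\sV]$, that is, if its $\mathbf a$-number is one. Let $\grM^\circ\subset\grM_g$ be the set of cyclic members.

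\begin{lemma}\label{lem:cyclic}
Let $v\in L$ have nondegenerate reduction $v_0$, and let $M=W[\sF,\sV]v$. Then $M\in\grM^\circ$, and for $j\le g-1$ the space $M_j$ has the basis $\sigma^{-j}v_0,\sigma^{-j+2}v_0,\dots,\sigma^jv_0$. Each nondegenerate line equals $M_0$ for exactly $q^{(g-1)(g-2)/2}$ members of $\grM^\circ$.
\end{lemma}
\begin{proof}
The elements of $M$ are the convergent sums $\sum[c_{ij}]\sF^i\sV^jv$. We have $\sF^i\sV^j=\Pi^{i+j}\sigma^{i-j}$, and the listed vectors are independent. This gives the first assertion. For fixed $v_0$, each such $M$ has a unique generator of the form \eqref{eq:normal}, and $\sum_{j\ge1}\dim Q_j=(g-1)(g-2)/2$.
\end{proof}

\begin{lemma}\label{lem:noncyclic}
We have $|\grM_g\smallsetminus\grM^\circ|\le g^{g+1}p^{gd}q^{d-1}$.
\end{lemma}
\begin{proof}
Let $L_c\subset L$ be spanned over $W[\Pi]$ by the first $c$ basis vectors $e_1,\dots,e_c$. We build $M\in\grM_g$ through the lattices $M^c=M\cap L_c$, which contain $\Pi^{g-1}L_c$. The image of $M^c$ in $L_c/L_{c-1}$ is $\Pi^iW[\Pi]$ with $0\le i<g$, by Lemma~\ref{lem:local} in rank one. Hence
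\[ M^c=M^{c-1}+Wv+W\sF v,\qquad v=y+\Pi^ie_c,\quad y\in L_{c-1}, \]
and $(\sF-\sV)y=(\sF-\sV)v\in M^{c-1}$. Only the class of $y$ modulo $M^{c-1}$ matters.

Let $M'$ be either $M^{c-1}$ or $\sF M^{c-1}+\sV M^{c-1}$. In both cases $M'\supset\Pi^gL_{c-1}$. The map $\sigma-\sigma^{-1}$ on $k$ has a cokernel of order $p$. Filtering by powers of $\Pi$, we see that the cokernel of
\[ \sF-\sV:\ L_{c-1}/M^{c-1}\to L_{c-1}/M' \]
has order at most $(p^gq)^{c-1}$. So its kernel has order at most $(p^gq)^{c-1}/[M^{c-1}:M']$. Thus there are at most $g(p^gq)^{c-1}$ choices at step $c$. For $c\geq 2$, at most $g(p^gq)^{c-1}/q$ of them satisfy $(\sF-\sV)y\in\sF M^{c-1}+\sV M^{c-1}$; call these special.

The lattice $M^1$ is cyclic. If $M^{c-1}$ is cyclic and the choice at step $c$ is not special, then $(\sF-\sV)v$ generates $M^{c-1}$, so $v$ generates $M^c$. Hence a non-cyclic $M$ needs a special choice at one of the steps $2,\dots,g$, and the bound follows.
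\end{proof}

By Lemma~\ref{lem:local}, the group $K=\Z_p^\times(1+\Pi^{g-1}\Mat_g(O))$ acts trivially on $\grM_g$.

\begin{lemma}\label{lem:generic}
An element $\gamma\in\GL_g(O)\smallsetminus K$ fixes at most $p^{2g^2}q^{d-1}$ members of $\grM^\circ$.
\end{lemma}
\begin{proof}
Write $\gamma=c+\Pi^jx$ with $c\in\Z_p$, $x\in\Mat_g(O)$ and $j$ maximal. Then $j\le g-2$. The reduction $X$ of $x$ is nonzero, and it is not scalar if $j$ is even. If $\gamma$ fixes $M\in\grM^\circ$ and $M_0=kv_0$, then $Xv_0\in M_j$. By Lemma~\ref{lem:cyclic},
\[ Xv_0=Tv_0,\qquad T=c_{-j}\sigma^{-j}+c_{-j+2}\sigma^{-j+2}+\dots+c_j\sigma^j \]
for one of at most $q^{g-1}$ tuples $(c_i)$.

Suppose that $c_i\ne0$ for some $i\ne0$. Then the equation is a linear recurrence of order at most $2j$ for the vectors $\sigma^iv_0$, and it can be solved for one of its two extreme terms. So its solutions embed into the fixed vectors of a $\sigma^{\pm1}$-linear endomorphism of $k^{2jg}$, and there are at most $p^{2jg}$ of them. Otherwise $v_0$ lies in an eigenspace of $X$, and in $\ker X$ if $j$ is odd. These are at most $g$ proper subspaces.

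Altogether there are at most $(p^{2g(g-2)}+g)q^{g-1}$ vectors $v_0$, hence at most $p^{2g^2}q^{g-2}$ lines $M_0$. We conclude by Lemma~\ref{lem:cyclic}.
\end{proof}

Write $\epsilon=(x_p+y_p\sqrt p)/2$ with $x_p,y_p\in\Z$, and let $o_p\in\{1,2\}$ be the order of $\bar\epsilon$.

\begin{lemma}\label{lem:iota}
The index $\iota_n=[O^\times:\calE\det K]$ is given by
\begin{equation}\label{eq:iota}
 \iota_n=\begin{cases}
 \gcd\bigl(2n,\tfrac{p-1}{o_p}\bigr)\gcd(n,p^{n-1})\gcd(y_p,p^{n-1})&\text{if }p>2,\\
 2&\text{if }p=2,\ n=2,\\
 4\gcd(2n,2^{n-2})&\text{if }p=2,\ n\ge3.
 \end{cases}
\end{equation}
\end{lemma}
\begin{proof}
We have $\det K=(\Z_p^\times)^{2n}(1+\Pi^{2n-1}O)$. Let $p>2$, and let $U_i$ be the group of norm one elements $x+y\Pi\in1+\Pi O$ with $p^i\mid y$. Then $[U_i:U_{i+1}]=p$, and the $p$-th power map raises $\ord_p(y)$ by exactly one. Hence $\calE=\langle\bar\epsilon\rangle\times U_{\ord_p(y_p)}$. The formula now follows from
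\[ O^\times=\F_p^\times\times(1+p\Z_p)\times U_0,\qquad 1+\Pi^{2n-1}O=(1+p^n\Z_p)\times U_{n-1}. \]

Let $p=2$, so that $\epsilon=(1+\Pi)^2$. The logarithm identifies $1+\Pi^3O$ with $\Pi^3O$, and $-\epsilon-1$ and $5-1$ have $\Pi$-adic valuations $3$ and $4$. So $1+\Pi^{2n-1}O$ is topologically generated by the $2^{n-2}$-th powers of $-\epsilon$ and $5$, and $O^\times=\{\pm1\}\times(1+\Pi)^{\Z_2}\times5^{\Z_2}$. This gives the remaining cases.
\end{proof}

\begin{theorem}\label{thm:asym}
Let $q$ be an odd power of a prime $p$, and let $n\ge2$. With $s_n$ and $\iota_n$ as in \eqref{eq:sn} and \eqref{eq:iota}, put
\[ \mu_n=\frac{s_n\,\iota_n}{p^{(n-1)(8n^2-1)}\,|\PGL_{2n}(\F_p)|}. \]
Then
\[ 0\le|\calA_{\pi,n}|-\mu_n\,q^{(n-1)(2n-1)}\prod_{j=1}^{2n-1}(q-p^j)\le s_n\,p^{8n^3}q^{n(2n-1)-1}. \]
\end{theorem}
\begin{proof}
The image of $\Z_p^\times$ in $O/\Pi^{g-1}$ has order $(p-1)p^{n-1}$, so $[\GL_g(O):K]$ is the denominator of $\mu_n$. Hence the group $\Gamma/(\Gamma\cap K)$ has order $s_n/\mu_n$. Apply Burnside's lemma to this group in Proposition~\ref{prop:orbits}. By Lemma~\ref{lem:cyclic}, the identity acting on $\grM^\circ$ gives the main term. By Lemmas~\ref{lem:noncyclic} and~\ref{lem:generic}, the other fixed points contribute at most
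\[ s_n\bigl(g^{g+1}p^{gd}+p^{2g^2}\bigr)q^{d-1}\le s_np^{g^3}q^{d-1}.\qedhere \]
\end{proof}

For $p\equiv1\pmod4$, the factor $\gcd(y_p,p^{n-1})$ equals $1$ exactly when $p$ satisfies the Ankeny--Artin--Chowla conjecture. By Reinhart's counterexample \cite{Rh}, it cannot be omitted.

\section{Fixed lattices modulo $q^2$}\label{sec:cong}

We now fix $p$ and let $a$ vary. For $g\ge1$ and $\gamma\in\GL_g(O)$, let $\phi(\gamma)$ be the number of members of $\grM_g$ fixed by $\gamma$. It is a function of $a$. Write $\gamma\equiv\gamma_0+\Pi\gamma_1\pmod{\Pi^2}$ with $\gamma_0,\gamma_1\in\Mat_g(\F_p)$.

The idempotents of $\F_p[\gamma_0]$ lift to $\Z_p[\gamma]$. They decompose $L$ and every $\gamma$-stable lattice. Thus $\gamma$ is a direct sum of \emph{blocks} $\gamma_f$, one for each irreducible factor $f$ of the characteristic polynomial of $\gamma_0$, and
\begin{equation}\label{eq:blocks}
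 \phi(\gamma)=\prod_f\phi(\gamma_f).
\end{equation}
If the $f$-primary part of the $\F_p[\gamma_0]$-module $\F_p^g$ has $r_f$ cyclic summands, we put
\[ \chi(\gamma_0)=\prod_f\prod_{i=1}^{r_f-1}(1-p^{i\deg f}). \]
A block is \emph{exceptional} if it has size $3$ and is scalar modulo $\Pi$. For $X\in\Mat_g(\F_p)$, let $h_X$ be the number of nondegenerate lines $kv\subset k^g$ such that
\[ Xv\in k\sigma v+k\sigma^{-1}v. \]
This function of $a$ depends only on the conjugacy class of $X$.

\begin{lemma}\label{lem:block}
Suppose that $\gamma\in\GL_g(O)$ has a single block. There is a polynomial $P_\gamma\in\Z[z]$ with $P_\gamma(0)=\chi(\gamma_0)$ such that, for all odd $a$ prime to $g!$,
\[ \phi(\gamma)\equiv\begin{cases}
 P_\gamma(q)+q\,h_{\gamma_1}&\text{if $\gamma$ is exceptional,}\\
 P_\gamma(q)&\text{otherwise}
 \end{cases}\pmod{q^2}. \]
\end{lemma}
\begin{proof}
Let $f^m$ be the characteristic polynomial of $\gamma_0$, and put $r=r_f$ and $\rho=p^{\deg f}$. The polynomial $f$ stays irreducible over $k$. For a $\gamma$-stable $M\in\grM_g$, the spaces $M_j$ and $Q_j$ are $k[\gamma_0]$-modules, and $\Hom_\gamma$ will denote $k[\gamma_0]$-linear maps. Let $e$ be the largest index with $Q_e\ne0$, and put $e=-1$ if $M=L$.

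\emph{Step 1: lattices with $e\le0$.} These correspond to the nondegenerate $\gamma_0$-stable subspaces of $k^g$. We count them by M\"obius inversion over the $\gamma_0$-stable subspaces $E\subset\F_p^g$. The M\"obius function is $(-1)^j\rho^{j(j-1)/2}$ for the $\binom rj_\rho$ subspaces $E$ whose quotient is semisimple of length $j$, and it is zero otherwise.

The number of submodules of $E\otimes k$ of a given possible length is a universal integral polynomial in $q^{\deg f}$ \cite[Chapter II]{Ma}. Its constant term is $1$, because for every prime $l$ the number of subgroups of a given possible order in a finite $l$-group is $1$ modulo $l$. So the count is a polynomial in $q$ with constant term
\[ \sum_j(-1)^j\rho^{j(j-1)/2}\binom rj_\rho(m-j+1)
 =-\frac{d}{dz}\Big|_{z=1}\ \prod_{i=0}^{r-1}(1-\rho^iz)=\chi(\gamma_0). \]

\emph{Step 2: twisting.} Let $i<e$, and let $M$ be any $\gamma$-stable \dieu lattice with $\Pi^{e+1}L\subset M\subset\Pi^iL$. For $\psi\in\Hom_\gamma(M_i,Q_e)$ put
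\[ M_\psi=\{x+y\mid x\in M,\ y\in\Pi^eL,\ \bar y=\psi(\bar x)\}, \]
where the bars denote classes in $Q_e$ and in $M_i$. Then $M_\psi\cap\Pi^{i+1}L=M\cap\Pi^{i+1}L$, and $\sF$ and $\sV$ map $M_\psi$ into this intersection. So $M_\psi$ is a $\gamma$-stable \dieu lattice with the same spaces $M_j$. This defines a free action of $\Hom_\gamma(M_i,Q_e)$.

Now fix a sequence $(M_j)$ with $e\ge1$ that comes from a $\gamma$-stable member of $\grM_g$. Taking $i=0$, we see that the number of such members is divisible by $q^2$ if $\dim_k\Hom_\gamma(M_0,Q_e)\ge2$. Otherwise $\deg f=1$, both $M_0$ and $Q_e$ are cyclic modules, and one of them has dimension one. We assume this from now on.

Let $\lambda\in\Z_p$ lift the root of $f$, let $\nu$ be the reduction of $\gamma-\lambda$, and let $t\ge1$ be minimal with $\nu^t=0$. The rational subspace $\ker\nu^{t-1}$ does not contain $M_0$, so $\dim M_0=t$. If $t=1$, then $\nu=0$ and the cyclic module $Q_e$ is a line. Hence in all cases
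\[ M_0=k[\nu]v_0\ \text{ for some }v_0,\qquad\dim M_0=t,\qquad\dim Q_e=1. \]

\emph{Step 3: lattices with $e\ge2$.} Keep $(M_j)$ and $v_0$ fixed. Consider the pairs $(M^-,v)$, where $M^-\subset\Pi L$ is a $\gamma$-stable \dieu lattice with $M^-_j=M_j$ for $j\ge1$, and $v$ has the form \eqref{eq:normal}. The lattices to be counted correspond to the pairs satisfying
\begin{equation}\label{eq:three}
 \Theta v\in M^-\quad\text{for }\Theta\in\{\sF,\ \sV,\ (\gamma-\lambda)^t\}.
\end{equation}
The correspondence is given by $M^-=M\cap\Pi L$ and $M=M^-+\sum_{i<t}W(\gamma-\lambda)^iv$; note that \eqref{eq:three} implies $pv\in M^-$.

The group $H=\Hom_\gamma(M_1,Q_e)\times Q_{e-1}'\times Q_e'$ acts freely on all pairs, by twisting $M^-$ and translating $v_{e-1}$ and $v_e$. Suppose that $(M^-,v)$ satisfies \eqref{eq:three}, and let $(M^-_\psi,v+y)$ be a translate, so that $y\in\Pi^{e-1}L$. Each $\Theta$ maps $\Pi^jL$ into $\Pi^{j+1}L$. Hence the translate satisfies \eqref{eq:three} if and only if $\overline{\Theta y}=\psi(\overline{\Theta v})$ in $Q_e$ for the three operators $\Theta$. These conditions define the kernel of an additive map $H\to Q_e^3$.

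The module $M_1$ contains the distinct submodules $\sigma^{\pm1}M_0$ of equal dimension, so it is not cyclic, and $\dim\Hom_\gamma(M_1,Q_e)\ge2$. Also $\dim Q_{e-1}\ge2$ by Lemma~\ref{lem:local}. Thus $q^5$ divides $|H|$, and $q^2$ divides the order of the kernel. The lattices with $e\ge2$ therefore contribute $0$ modulo $q^2$.

\emph{Step 4: lattices with $e=1$.} We have $L/\Pi^2L=k^g\oplus\Pi k^g$. A lattice between $\Pi^2L$ and $L$ is given by $M_0$, $M_1$ and the graph of a linear map $\psi:M_0\to Q_1$. It is a $\gamma$-stable \dieu lattice if and only if $M_0$ and $M_1$ are $\gamma_0$-stable, $\sigma^{\pm1}M_0\subset M_1$, and
\begin{equation}\label{eq:psi}
 \psi\gamma_0-\gamma_0\psi=\gamma_1\quad\text{in }\Hom_k(M_0,Q_1).
\end{equation}

Put $B=\F_p^g/\nu\F_p^g$, a space of dimension $r$. Let $X\in\End(B)$ be induced by $\gamma_1\nu^{t-1}$, and let $u\in B\otimes k$ be the image of $v_0$. By Nakayama's lemma, $M_0$ is nondegenerate if and only if $u$ is. Counting generators shows that each nondegenerate line $ku$ comes from $q^{g-r-t+1}$ cyclic modules $M_0$. The hyperplane $M_1$ is the kernel of a linear form $w$ on $B\otimes k$. Equation \eqref{eq:psi} reads $\psi\nu=\gamma_1$, and it has $q$ solutions if $w(Xu)=0$ and none otherwise. So the lattices left by Step 2 contribute
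\[ q^{g-r-t+2}\cdot\#\{(ku,kw)\mid u\text{ nondegenerate},\ w(\sigma u)=w(\sigma^{-1}u)=w(Xu)=0\}. \]
This is $0$ modulo $q^2$ unless $g=r+t-1$, which we now assume.

If $r\le2$, there is no such $w$. If $r\ge4$, the lines $kw$ for a given $u$ form a nonempty projective space, so the contribution is $q\prod_{j=1}^{r-1}(q-p^j)$ modulo $q^2$. If $r=3$, the contribution is $qh_X$. When moreover $t\ge2$, the map $\nu^{t-1}$ has rank one. Then either $X=0$ and $h_X=(q-p)(q-p^2)$, or $X$ has rank one and $h_X=0$ by \eqref{eq:rank3}. The case $r=3$, $t=1$ is the exceptional one, and there $X=\gamma_1$.
\end{proof}

\begin{lemma}\label{lem:positive}
The sum of $\chi(\gamma_0)$ over all $\gamma_0\in\GL_g(\F_p)$ with a given characteristic polynomial $\prod_ff^{m_f}$ equals $|\GL_g(\F_p)|\prod_f(p^{m_f\deg f}-1)^{-1}$. In particular it is positive.
\end{lemma}
\begin{proof}
Fix a discrete valuation ring with residue field of order $\rho$. Let $E$ run over the isomorphism classes of its modules of length $m\geq 1$, and let $r(E)$ be the number of cyclic summands. We count the submodules of colength $m$ in a free module of rank $j$ as kernels of surjections. With $z=\rho^j$ this gives
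\[ \prod_{i=0}^{m-1}\frac{z\rho^i-1}{\rho^{i+1}-1}=\sum_E\frac{z^{m-r(E)}}{|\Aut E|}\prod_{i=0}^{r(E)-1}(z-\rho^i). \]
This is an identity of polynomials in $z$. Dividing by $z-1$ and setting $z=1$, we get
\[ \frac1{\rho^m-1}=\sum_E\frac1{|\Aut E|}\prod_{i=1}^{r(E)-1}(1-\rho^i). \]
Now take the product over $f$, with $\rho=p^{\deg f}$ and $m=m_f$.
\end{proof}

Let again $g=2n\ge4$, and let $\overline\Gamma$ be the image of $\Gamma$ in $\GL_g(O/\Pi^{g-1})$. By Proposition~\ref{prop:orbits} and Burnside's lemma,
\begin{equation}\label{eq:Phi}
 \Phi:=\sum_{\gamma\in\overline\Gamma}\phi(\gamma)=\frac{|\overline\Gamma|}{s_n}\,|\calA_{\pi,n}|.
\end{equation}
The factor $|\overline\Gamma|/s_n$ does not depend on $a$.

\begin{prop}\label{prop:cong}
There are $P\in\Z[z]$ and an integer $\kappa\ge0$, depending only on $p$ and $n$, such that for all $a$ prime to $(2n)!$,
\[ \Phi\equiv P(q)+\kappa\,q\sum_{X\in\Mat_3(\F_p)}h_X\pmod{q^2}. \]
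We have $\kappa>0$ unless $p=n=2$.
\end{prop}
\begin{proof}
By \eqref{eq:blocks} and Lemma~\ref{lem:block}, $\phi(\gamma)$ is congruent modulo $q^2$ to a polynomial in $q$ plus $q\sum h_{\gamma_1'}\,\chi(\gamma_0'')$. Here $\gamma'$ runs over the exceptional blocks of $\gamma$, and $\gamma''$ is the sum of the other blocks.

We sum over $\gamma\in\overline\Gamma$. Fix a decomposition of $(O/\Pi^{g-1})^g$ into free summands of ranks $3$ and $g-3$. Fix also $\gamma'$, with scalar reduction $\lambda$, and an element $\gamma_0''$ which does not have the eigenvalue $\lambda$. The determinants of the lifts $\gamma''$ of $\gamma_0''$ are equally distributed over a coset of $1+\Pi O$. So the number of lifts with $\gamma'\oplus\gamma''\in\overline\Gamma$ is a fixed positive integer if $\lambda^3\det\gamma_0''\in\langle\bar\epsilon\rangle$, and is zero otherwise. Consequently all $h_X$ have the same coefficient $\kappa$, and $\kappa$ is a positive multiple of $\sum\chi(\gamma_0'')$, summed over the admissible pairs $(\lambda,\gamma_0'')$.

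Admissibility depends only on $\lambda$ and the characteristic polynomial of $\gamma_0''$. By Lemma~\ref{lem:positive}, $\kappa>0$ as soon as one admissible pair exists. For $g\ge6$ take $\lambda=1$ and the polynomial $z^{g-3}+z-1$. For $g=4$ and $p\ge7$ take $\lambda$ with $\lambda^4\ne1$, and $\gamma_0''=\lambda^{-3}$. For $g=4$ and $p=3,5$ we have $\epsilon=2+\sqrt3$ and $\epsilon=(3+\sqrt5)/2$ respectively. Then $\bar\epsilon=-1$, and we take $\lambda=1$ and $\gamma_0''=-1$.
\end{proof}

\section{Plane curves and the size of the isogeny class}\label{sec:curves}

\subsection{Weights}

\begin{defn}
A function of the odd integer $a$ is \emph{elementary} if, for all large odd $a$, it equals a finite sum $\sum_ic_i(a)\,q^{e_i}$, where $q=p^a$, the $e_i$ are real numbers, and the $c_i$ are periodic complex-valued functions.
\end{defn}

A \emph{counting function} is a $\Z$-linear combination of functions $a\mapsto|Z(\F_{p^a})|$, where $Z$ is of finite type over $\F_p$. By the theorems of Grothendieck and Deligne \cite[Section 3.3]{De}, it has the form $\theta(a)=\sum_\alpha m_\alpha\alpha^a$. Each $\alpha$ is an algebraic integer whose conjugates all have absolute value $p^{w/2}$ for an integer $w\ge0$, its weight. The integers $m_\alpha$ are constant on Galois orbits. We write $\theta_w(a)\in\Z$ for the sum of the terms of weight $w$.

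\begin{lemma}\label{lem:weights}
Let $\theta$ be a counting function.

{\rm (1)} Suppose that $q^r$ divides $\theta(a)$ for all $a$ prime to $R$. Then $\theta_w(a)=0$ for all $w<2r$ and all $a$ prime to $R$.

{\rm (2)} If $\theta$ is elementary, then for all $w$ and all large primes $b$,
\[ \theta_w(b)=\Bigl(\frac pb\Bigr)^wp^{w(b-1)/2}\,\theta_w(1). \]
\end{lemma}
\begin{proof}
For $b\ge1$ prime to $R$ we have
\[ \theta(b+Rj)=\sum_\beta c_\beta\beta^j,\qquad c_\beta=\sum_{\alpha^R=\beta}m_\alpha\alpha^b. \]

(1) Extend $\ord_p$ to $\overline\Q$. By Vandermonde's determinant, $c_\beta\beta^j$ is a fixed linear combination of finitely many consecutive terms of this sequence, starting from the $j$-th. So its valuation is at least $rRj-O(1)$, and $c_\beta=0$ whenever $\ord_p\beta<rR$. If $\beta\bar\beta=p^{wR}$ with $w<2r$, this applies to $\beta$ or to $\bar\beta$. Since $c_{\bar\beta}=\overline{c_\beta}$, both coefficients vanish. Summing over these $\beta$ gives $\theta_w(b)=0$.

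(2) Choose $R$ divisible by $4p$, by the periods of the $c_i$, and by the order of each $\zeta_\alpha=\alpha/|\alpha|$ that is a root of unity. For large $j$, the sequence above is a linear combination of $j$-th powers of positive real numbers. Hence $c_\beta=0$ unless $\beta>0$, and
\[ p^{-wb/2}\theta_w(b)=\sum m_\alpha\zeta_\alpha^b, \]
where the sum is over the $\alpha$ of weight $w$ with $\zeta_\alpha^R=1$. This holds for all $b$ prime to $R$, including $b=1$. The automorphism $\zeta\mapsto\zeta^b$ of the $R$-th cyclotomic field therefore sends $p^{-w/2}\theta_w(1)$ to $p^{-wb/2}\theta_w(b)$. It also sends $\sqrt p$ to $(\frac pb)\sqrt p$.
\end{proof}

By (1), two counting functions which agree for all $a$ prime to $R$ have the same parts of each weight for these $a$.

Each $\phi(\gamma)$ is the restriction of a counting function to odd $a$. Indeed, fix the pivot positions of the reduced echelon bases of the $M_j$, and let $Q_j'$ be spanned by the other coordinate vectors. As in \eqref{eq:normal}, each basis vector $v$ of $M_j$ has a unique lift $\Pi^j[v]+\sum_{i>j}\Pi^i[v_i]\in M$ with $v_i\in Q_i'$. The finitely many coordinates of these vectors determine $M$. The conditions for them to come from a member of $\grM_g$ fixed by $\gamma$ are given by Witt vector arithmetic of bounded length. So they are equations and inequations over $\F_p$, independent of $k$, in the coordinates and their $p$-power roots. They define a constructible set. In particular $\phi(\gamma)_w$ and $\Phi_w$ are well defined for odd $a$.

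\subsection{The curves $C_X$}

For $X\in\Mat_3(\F_p)$ consider the form $f_X(v)=\det(v,X\sigma v,\sigma^2v)$ of degree $p^2+p+1$. The coefficient of $v_iv_j^pv_l^{p^2}$ is $\det(e_i,Xe_j,e_l)$. So for $X\ne0$ the form is nonzero and defines a plane curve $C_X$. Let $C_X^\circ$ be the reduced curve obtained by removing from $C_X$ its points on the $\F_p$-rational lines. Then $h_X=|C_X^\circ(\F_q)|$. If $X$ is a nonzero scalar, then $f_X$ is a multiple of the Moore determinant and $C_X^\circ$ is empty.

\begin{lemma}\label{lem:irred}
If $\F_p[X]$ is a field of degree $3$, then $C_X$ is geometrically irreducible.
\end{lemma}
\begin{proof}
Two factors of $f_X$ would have a common zero, which would be a singular point. So it suffices to show that $f_X$ is analytically irreducible at each singular point $v_0$. The gradient of $f_X$ is the cross product $X\sigma v\times\sigma^2v$. After scaling, we therefore have $\sigma v_0=Xv_0$.

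Put $Z=X^{-1}$. The span of $v_0,Zv_0,Z^2v_0$ is stable under $X$ and $\sigma$, so these vectors form a basis. In the chart $v=(1+xZ+yZ^2)v_0$, the form $f_X$ is a nonzero constant times
\[ \det\bigl(Z^2+xZ^3+yZ^4,\ 1+x^pZ+y^pZ^2,\ 1+x^{p^2}Z+y^{p^2}Z^2\bigr), \]
where the determinant is taken in the basis $1,Z,Z^2$. Give $x$ and $y$ the degrees $p+1$ and $p$. Since $p^2\ge p+2$, the part of lowest degree is $\pm(x^p-cy^{p+1})$, where $c$ is the coefficient of $Z$ in $Z^4$. As $Z^2$ has degree $3$ over $\F_p$, we have $c\ne0$. So this part is irreducible, and hence so is $f_X$ in $\overline\F_p[[x,y]]$.
\end{proof}

The number $p^2+p+1$ is odd, larger than $3$ and not divisible by $9$. Fix a prime divisor $\ell>3$ of it. Then $p$ has order $3$ modulo $\ell$, and $\ell\nmid p^3-p$. Fix an element $\tau\in\F_{p^3}^\times\subset\GL_3(\F_p)$ of order $\ell$.

\begin{lemma}\label{lem:tau}
Assume that $3\nmid a$.

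{\rm (1)} Let $C$ be a reduced curve over $\F_p$ with an action of $\langle\tau\rangle$ and an equivariant morphism to $\bfP^2$. Let $c$ be the number of its geometric irreducible components that are defined over $\F_q$. Then the part of weight one of $|C(\F_q)|$ is congruent to $-c\,(q+1)$ modulo $\ell$.

{\rm (2)} We have $\sum_{X\in\Mat_3(\F_p)}(h_X)_1\equiv-(p^3-p)(q+1)\pmod\ell$.
\end{lemma}
\begin{proof}
(1) The part of weight one is $|\widetilde C(\F_q)|-c\,(q+1)$, where $\widetilde C$ is the smooth projective model of $C$. The action and the morphism extend to $\widetilde C$. As $\tau$ fixes no point of $\bfP^2(\F_q)$, it acts freely on $\widetilde C(\F_q)$.

(2) The polynomial $h_0$ has no part of weight one. Apply (1) to the disjoint union of the $C_X^\circ$ with $X\ne0$, on which $\tau$ maps $C_X^\circ$ to $C^\circ_{\tau X\tau^{-1}}$. Modulo $\ell$, only the components lying over matrices $X$ that commute with $\tau$ are counted, that is, over $X\in\F_{p^3}$. The scalars give no component. By Lemma~\ref{lem:irred}, each of the other $p^3-p$ matrices gives exactly one.
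\end{proof}

\subsection{The case $p=n=2$}

Here $\kappa=0$, and we use the part of weight five. We have $\ell=7$.

\begin{prop}\label{prop:22}
Let $p=n=2$. There are $R\geq 1$ and $c\in\{0,1\}$ such that, for all $a$ prime to $6R$,
\[ \Phi_5\equiv-48\,(6+4c)\,q^2(q+1)\pmod7. \]
\end{prop}
\begin{proof}
The group $\overline\Gamma$ consists of the $\gamma\in\GL_4(O/\Pi^3)$ with $\det\gamma\equiv1\pmod{\Pi^2}$. Write $\F_2^4=\F_8\oplus\F_2$, and lift $(\tau,1)$ to an element of order $7$ in $\overline\Gamma$. Since $\phi(\gamma)_5$ is an integer-valued class function, only the $\gamma$ commuting with this element matter modulo $7$. If such a $\gamma$ has $\gamma_0\ne1$, its two blocks are irreducible over $k$ modulo $\Pi$, and $\phi(\gamma)=1$. The others are
\[ \gamma=1+\Pi X+\Pi^2Y,\qquad X=(\xi,\Tr\xi),\quad\xi\in\F_8,\quad Y\in\F_8\times\F_2, \]
where $\Tr$ is the trace to $\F_2$.

We sort the $\gamma$-stable lattices by their \emph{type}, the sequence of those $\dim M_j$ that are less than $4$. The lattices containing $\Pi L$ contribute a polynomial in $q$. For the types of length two, \eqref{eq:psi} says that $XM_0\subset M_1$, and $\psi$ is arbitrary.
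\begin{itemize}
\item Type $(1,2)$ contributes $q^2h_X$.
\item Type $(1,3)$ contributes $q\prod_{j=1}^3(q-2^j)+q^2h_X$.
\item In type $(2,3)$ we have $M_1=\ker w$, and $M_0$ is the common kernel of $\sigma^{\pm1}w$. By \eqref{eq:rank3}, $M_0$ is nondegenerate if and only if $w$ has rank at least $3$. The contribution is $q^2$ times the number of such lines $kw$ with $wX\in k\sigma w+k\sigma^{-1}w$.
\item A lattice of type $(1,2,3)$ is generated by $v=[v_0]+\Pi[v_1]+\Pi^2[v_2]$, as in Lemma~\ref{lem:cyclic}. Comparing $(\gamma-1)v$ with $([\alpha]\sF+[\beta]\sV)v$, we see that it is $\gamma$-stable if and only if, for some $T=\alpha\sigma+\beta\sigma^{-1}$ with $\alpha,\beta\in k$,
\begin{equation}\label{eq:123}
 Xv_0=Tv_0\quad\text{and}\quad(X-T)v_1+Yv_0\in M_2.
\end{equation}
\end{itemize}
If $\xi=1$, then $X=1$. No vector $v$ of rank at least $3$ lies in $k\sigma v+k\sigma^{-1}v$, so $\phi(\gamma)$ is a polynomial in $q$. If $\xi=0$, then \eqref{eq:123} does not involve $v_1$ and $v_2$, so $\phi(\gamma)$ is a polynomial in $q$ modulo $q^3$. In both cases $\phi(\gamma)_5=0$ by Lemma~\ref{lem:weights}.

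Let $\xi\notin\F_2$. The only $X$-stable rational subspace of dimension $3$ in the dual space is the dual of $\F_8$. As a matrix is conjugate to its transpose, type $(2,3)$ contributes $q^2(h_X+h_\xi)$.

The equations $Xv=Tv$ with $T\in\{\sigma,\sigma^{-1},\sigma+\sigma^{-1}\}$ have finitely many solutions in $\overline\F_2^{\,4}$. Choose $R$ so that, for all six values of $\xi$, these solutions are defined over $\F_{2^R}$. For $a$ prime to $R$, those defined over $k$ have rank at most one. Now let $v_0\in k^4$ have rank at least $3$, with $Xv_0=(\alpha\sigma+\beta\sigma^{-1})v_0$. If $\alpha=0$, then $\beta\neq 0$ and we could rescale $v_0$ to get $\beta=1$, which is excluded. So there is a unique rescaling with $\alpha=1$, and then $\beta\notin\F_2$.

We claim that for nondegenerate $v_0$, so normalized, the additive map $X-T:Q_1\to Q_2$ is surjective. The vectors $u_+=\sigma^4v_0$ and $u_-=(\beta\sigma^{-1})^4v_0$ are nonzero in $Q_2$, and for $z\in k$ we have in $Q_2$
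\[ (X-T)(z\sigma^3v_0)=(z-\sigma z)u_+,\qquad
 (X-T)\bigl(z(\beta\sigma^{-1})^3v_0\bigr)=(z-\sigma^{-1}z)u_-. \]
So the image contains the two $\F_2$-hyperplanes $\ker(\Tr_{k/\F_2})\,u_\pm$, which are distinct unless $u_+=u_-$ in $Q_2$. In that case $X^4v_0=T^4v_0$ lies in $M_2$, so $X^4v_0=Sv_0$ with $S=c_2\sigma^2+c_0+c_{-2}\sigma^{-2}$. Then $ST-TS$ kills $v_0$. It is a combination of $\sigma^{\pm1}$ and $\sigma^{\pm3}$, so its four coefficients vanish. The coefficient of $\sigma^3$ gives $c_2\in\F_2$. After subtracting $c_2T^2$ from $S$, the coefficients of $\sigma$ and $\sigma^{-1}$ show in turn that
\[ S=c_2T^2+c'+c''\sigma^{-2},\qquad c',c''\in\F_2. \]
Since $\sigma^{-2}\beta\ne\beta$, the coefficient of $\sigma^{-3}$ gives $c''=0$. Hence $X^4=c_2X^2+c'$, which is false because $\xi^2$ has degree $3$ over $\F_2$. This proves the claim.

Thus each $v_0$ admits $q$ values of $v_1$ in \eqref{eq:123}, and $q$ values of $v_2$. Adding up the types, we find that
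\begin{equation}\label{eq:22}
 \phi(\gamma)=(\text{a polynomial in }q)+q^2(4h_X+h_\xi).
\end{equation}
By the normalization above, with $\eta=\beta^2$ and $v_0=(u,z)$, we have $h_\xi=|U(\F_q)|$ and $h_X=|U'(\F_q)|$ for the curves
\begin{align*}
 U&=\{(u,\eta)\in(\A^3\smallsetminus0)\times\mathbb G_m\mid\sigma^2u+\xi\sigma u+\eta u=0\},\\
 U'&=\{(u,\eta,z)\in U\times\A^1\mid z^3+(\Tr\xi)z+\eta=0\}.
\end{align*}
Nondegeneracy is automatic here, as the smallest rational subspace containing a solution is $X$-stable.

The curve $U$ is \'etale over $\mathbb G_m$. At each of its points $u$ and $\sigma^2u$ are independent, since otherwise $u$ would span an eigenline of $\xi^2$ defined over $\F_4$. It follows that the natural map $U\to C_\xi$ is injective. So $U$ is geometrically irreducible by Lemma~\ref{lem:irred}. Lemma~\ref{lem:tau}~(1) applies to $U$ and $U'$, with $\tau$ acting on $u$. In particular $(h_\xi)_1\equiv-(q+1)\pmod7$.

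If $\Tr\xi=0$, then $h_X=h_\xi$, because cubing is bijective on $k$. If $\Tr\xi=1$, then $\xi^6+\xi^4+1=0$. A nonzero solution of $\sigma u=\xi^3u$ gives a point $(u,1)\in U(\F_{2^7})$, and $z^3+z+1$ has no root in $\F_{2^7}$. As $U$ is smooth, the cubic defining $U'$ is irreducible over $\F_2(U)$. So either $U'$ is geometrically irreducible, or it has three components permuted cyclically by Frobenius. Accordingly $(h_X)_1\equiv-c\,(q+1)$ with $c=1$ or $c=0$.

For each value of the trace there are three conjugate elements $\xi\notin\F_2$, and there are $16$ choices of $Y$. Summing \eqref{eq:22}, we get $\Phi_5\equiv-48\,(5+4c+1)\,q^2(q+1)\pmod 7$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:main}
Let $p$ be any prime and $n\ge1$. Consider $|\calA_{\pi,n}|$, with $\pi=\sqrt q$ and $q=p^a$, as a function of the odd integer $a$. The following are equivalent:
\begin{itemize}
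\item[(i)] $n=1$;
\item[(ii)] this function is a polynomial in $q$;
\item[(iii)] this function is elementary.
\end{itemize}
\end{theorem}
\begin{proof}
That (i) implies (ii) is \cite[Theorem 4.4]{XY}, and (ii) clearly implies (iii). Suppose that (iii) holds with $n\ge2$. Then $\Phi$ is elementary by \eqref{eq:Phi}. Choose a large prime $b$ which splits in $\Q(\sqrt{-3})$ and is inert in $\Q(\sqrt p)$. Then $(\frac pb)=-1$ and $b\equiv1\pmod6$, so $p^{(b-1)/2}\equiv1\pmod\ell$.

Assume first that $(p,n)\ne(2,2)$. By Proposition~\ref{prop:cong} and Lemmas~\ref{lem:weights}~(1) and~\ref{lem:tau}~(2), for $a\in\{1,b\}$ the number $I(a)=\Phi_3(a)/\kappa$ is an integer, and
\[ I(a)=q\sum_X(h_X)_1\equiv-p\,(p^3-p)(p+1)\pmod\ell. \]
If $p=n=2$, put $I(a)=\Phi_5(a)$ and use Proposition~\ref{prop:22}. In both cases
\[ I(b)\equiv I(1)\not\equiv0\pmod\ell. \]
On the other hand, Lemma~\ref{lem:weights}~(2) with $w=3$ or $w=5$ gives $I(b)\equiv-I(1)\pmod\ell$. As $\ell$ is odd, this is a contradiction.
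\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} J.~Bergstr\"om, V.~Karemaker and S.~Marseglia, \emph{Abelian varieties over finite fields with commutative endomorphism algebra: theory and algorithms}, arXiv:2409.08865.

\bibitem{CS} T.~G.~Centeleghe and J.~Stix, \emph{Categories of abelian varieties over finite fields II: Abelian varieties over $\F_q$ and Morita equivalence}, Israel J. Math. \textbf{257} (2023).

\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Methods of representation theory, Vol.~I}, Wiley, 1981.

\bibitem{De} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{KYY} V.~Karemaker, F.~Yobuko and C.-F.~Yu, \emph{Mass formula and Oort's conjecture for supersingular abelian threefolds}, Adv. Math. \textbf{386} (2021).

\bibitem{LO} K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

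\bibitem{Ma} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{PSV} P.~Philippe, F.~Schnelle and E.~Viehmann, \emph{Oort's conjecture for split unitary Shimura varieties}, arXiv:2609.04072.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Re} I.~Reiner, \emph{Maximal orders}, Oxford University Press, 2003.

\bibitem{Rh} A.~Reinhart, \emph{A counterexample to the conjecture of Ankeny, Artin and Chowla}, arXiv:2410.21864.

\bibitem{V1} E.~Viehmann, \emph{Moduli spaces of $p$-divisible groups}, J. Algebraic Geom. \textbf{17} (2008), 341--374.

\bibitem{V2} E.~Viehmann, \emph{Oort's conjecture on automorphisms of generic supersingular abelian varieties}, arXiv:2603.06033.

\bibitem{Wa} W.~C.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

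\bibitem{XYY} J.~Xue, T.-C.~Yang and C.-F.~Yu, \emph{On superspecial abelian varieties over finite fields}, arXiv:1602.02541.

\bibitem{XY} J.~Xue and C.-F.~Yu, \emph{On counting certain abelian varieties over finite fields}, arXiv:1801.00229.

\bibitem{XY2} J.~Xue and C.-F.~Yu, \emph{Polarized superspecial simple abelian surfaces with real Weil numbers}, arXiv:2009.02729.

\bibitem{Yu} C.-F.~Yu, \emph{Superspecial abelian varieties over finite prime fields}, J. Pure Appl. Algebra \textbf{216} (2012), 1418--1427.

\end{thebibliography}

\end{document}
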